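# Baxter permutations with a prescribed descent set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borga and Maazoun proved that a uniform Baxter permutation converges to the Baxter permuton, jointly with the four trees of its bipolar orientation and of the dual orientation. We prove a joint scaling limit that holds after conditioning on the entire descent set. The only hypothesis is that the standardized ascent-counting path converges uniformly, and up to subsequences this hypothesis is necessary. The limit is built from a Tanaka-type equation whose interface is an arbitrary continuous curve, and we prove pathwise uniqueness for this equation. Averaging over the descent set gives back the Borga–Maazoun convergence. We also obtain the limits of alternating Baxter permutations, and of Baxter permutations with any diverging numbers of ascents and descents.

## 1. Overview of the main results

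*In which we freeze the descents of a Baxter permutation and describe the limits that appear.*

### 1.1 Background

A Baxter permutation $\sigma$ of size $n$ corresponds to a plane bipolar orientation [BBF]. This orientation and its dual are encoded by two quadrant walks $W=(X,Y)$ and $W^*=(X^*,Y^*)$, whose coordinates are the height functions of four trees [KMSW]. Let $\mu_\sigma$ be the permuton of $\sigma$.

We strengthen Theorem 6.1.2 of Borga's thesis [Bor21], obtained with Maazoun [BM]. For uniform $\sigma$, it gives the joint convergence of $(W/\sqrt{2n},W^*/\sqrt{2n},\mu_\sigma)$. The limit consists of two Brownian excursions of correlation $-1/2$ in the quadrant and of the Baxter permuton.

The four trees had been treated earlier for infinite triangulations by Gwynne, Holden and Sun [GHS]. Borga later constructed the skew Brownian permutons [Bor23], among which the Baxter permuton is $\mu_{-1/2,1/2}$. He also proved permuton convergence for semi-Baxter and strong-Baxter permutations [Bor22]. Limits of the primal walk under face weights appear in [KMSW, KM]. See [BFW] for a recent survey of permutons.

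These convergence results start from walks with i.i.d. steps. Prescribing the descents destroys that structure, as well as the self-duality that makes $W^*$ tight in the uniform case. To our knowledge, no scaling limit was known for Baxter permutations with a prescribed descent set.

### 1.2 The descent profile and the limiting objects

Set $\sigma(0)=n+1$ and $\sigma(n+1)=0$, and let both walks equal $(0,0)$ at times $0$ and $n+1$. The *descent word* has $n+1$ letters, the $t$-th recording whether $\sigma(t-1),\sigma(t)$ form an ascent or a descent. Suppose it has $a\ge1$ ascents and $d$ descents, with $\operatorname{asc}(t)$ ascents among the first $t$ letters. Put
$$q=\frac a{n+1},\qquad p=\frac d{n+1},\qquad \nu=(n+1)pq .$$
By linear interpolation from the points $x=t/(n+1)$, define
$$f_n(x)=\frac{\operatorname{asc}(t)-qt}{\sqrt\nu},\qquad \mathcal W_n(x)=\frac{pW_t}{\sqrt\nu},\qquad \mathcal W_n^*(x)=\frac{qW^*_t}{\sqrt\nu}.$$
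We call $f_n$ the *profile* of the word.

Let $f$ be continuous on $[0,1]$, with $f(0)=f(1)=0$. That the following definitions make sense is part of our theorem.

**The primal walk.** Let $B^+$ be the limit in law, as $\varepsilon\downarrow0$, of a standard Brownian bridge conditioned to stay above $f-\varepsilon$. Independently, let $B^-$ be the limit of a bridge conditioned to stay below $f+\varepsilon$. Set $\mathcal W=(f-B^-,B^+-f)$.

**The permuton.** For $x\in(0,1)$, let $U^{(x)}$ solve on $[x,1)$
$$dU_t=\mathbf 1_{\{U_t>f(t)\}}\,dB^+_t+\mathbf 1_{\{U_t\le f(t)\}}\,dB^-_t,\qquad U_x=f(x).\tag{1}$$
Here we apply the strong solution map for Brownian noise to the increments of $B^\pm$, whose law is locally absolutely continuous. Set
$$\varphi(x)=\operatorname{Leb}\{y<x:U^{(y)}_x<f(x)\}+\operatorname{Leb}\{y>x:U^{(x)}_y\ge f(y)\},$$
and $\mu^f=(\mathrm{Id},\varphi)_*\operatorname{Leb}$.

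**The dual walk.** The local time of $U^{(x)}$ on the curve $f$ is the limit in probability
$$\Lambda^{(x)}(y)=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_x^y\mathbf 1_{\{0\le U_t^{(x)}-f(t)<\varepsilon\}}\,dt .$$
Let $\mathcal X^*$ be the continuous function such that
$$\mathcal X^*(\varphi(x))=\Lambda^{(x)}(1-)\quad\text{for almost every }x.\tag{2}$$
Define $\mathcal Y^*(1-\cdot)$ in the same way from the curve $-f(1-\cdot)$ and the time reversal of $\mathcal W$ with swapped coordinates. Set $\mathcal W^*=(\mathcal X^*,\mathcal Y^*)$.

### 1.3 The results

**Theorem 1.1.** *For each $n$, fix a descent word and let $\sigma_n$ be uniform among the Baxter permutations of size $n$ with that word. If $f_n\to f$ uniformly, then*
$$(\mathcal W_n,\mathcal W_n^*,\mu_{\sigma_n})\xrightarrow{\ d\ }(\mathcal W,\mathcal W^*,\mu^f),$$
*for the uniform topology on the walks and the weak topology on permutons.*

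The hypothesis cannot be weakened, except by passing to subsequences.

**Proposition 1.2.** *For any sequence of descent words, if $(\mathcal W_n)$ is tight in $\mathcal C([0,1],\mathbb R^2)$, then $(f_n)$ is relatively compact in $\mathcal C([0,1],\mathbb R)$.*

Our first application includes the alternating Baxter permutations, enumerated in [CDV].

**Corollary 1.3.** *If $f_n\to0$ uniformly, then $\mathcal W$ is a pair of independent Brownian excursions and $\mu_{\sigma_n}$ converges to the skew Brownian permuton $\mu_{0,1/2}$. This holds for uniform alternating Baxter permutations, and for every fixed nonconstant periodic pattern of ascents and descents.*

**Corollary 1.4.** *Fix $m\ge1$. Let $a,d$ be multiples of $m$ with $\min(a,d)\to\infty$. Let $\sigma_n$ be uniform among the Baxter permutations whose word has $a$ ascents, $d$ descents, and all maximal runs of length divisible by $m$. Then $(\mathcal W_n,\mathcal W_n^*,\mu_{\sigma_n})$ converges in distribution. With $\rho=-m/(m+1)$, the first limit is $\sqrt{m+1}$ times the quadrant excursion of correlation $\rho$. The other two are functions of it, and the last is $\mu_{\rho,1/2}$.*

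Some comments are in order.

- For $m=1$, averaging over $d$ gives the convergence in [Bor21, Theorem 6.1.2]. Our walks are then $\sqrt2$ times those used there. (In that normalization the right side of (2) is half the standard Brownian local time, since a walk of step variance $2$ is involved.)
- The proportion of descents may tend to $0$ or $1$, and no modulus of continuity is imposed on $f$.
- The passage from a coalescent-walk process to a permuton follows [BM]. The new ingredients are uniqueness for (1), a density bound valid for every barrier, and a direct proof that the dual trees are tight.

## 2. Baxter permutations with a given descent word

*In which the word becomes an interface between two independent lattice paths.*

We use three facts from [BM], presented in [Bor21, Section 3.5].

**(F1)** The map $\sigma\mapsto W$ is a bijection onto the walks in $\mathbb Z_{\ge0}^2$ from $(0,0)$ to $(0,0)$ with $n+1$ steps of the form $(1,-1)$ or $(-i,j)$, where $i,j\ge0$. Let $Z^{(s)}$ start from $0$ at time $s$. A step $(1,-1)$ lowers it by one. A step $(-i,j)$ sends $z$ to $z+j$ if $z\ge0$, to $z+i$ if $z+i<0$, and to $j$ otherwise. Then, for $1\le s<t\le n$,
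$$\sigma(s)<\sigma(t)\iff Z_t^{(s)}<0 .$$

**(F2)** Call $t>s$ an *ancestor* of $s$ if $Z^{(s)}_t=0$. This defines a forest on $\{1,\dots,n\}$ for which $\sigma$ is a depth-first order. In particular, $\sigma$ maps the descendants of any vertex onto an interval. The number of ancestors of $s$ is $X^*_{\sigma(s)}$.

**(F3)** Rotating the diagram of $\sigma$ by a half-turn reverses time and swaps the coordinates in both $W$ and $W^*$.

By (F1), the ascents are exactly the steps $(1,-1)$. Let $a_k$ count the ascents before the $k$-th descent, with $a_0=0$ and $a_{d+1}=a$. We identify the time $t=k+u$ with the pair $(k,u)$, where $a_k\le u\le a_{k+1}$, and say that it lies in *column* $k$.

Write $(-i_k,j_k)$ for the $k$-th descent step, and set $S^-_k=i_1+\dots+i_k$ and $S^+_k=j_1+\dots+j_k$. Then $W_t=(u-S^-_k,S^+_k-u)$. Hence, given the word, $S^-$ and $S^+$ are independent uniform nondecreasing sequences from $0$ to $a$ subject to
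$$S^-_k\le a_k,\qquad S^+_k\ge a_{k+1}.\tag{3}$$
This is a form of the classical encoding by three non-crossing paths [DG]. We denote this law by $\mathbb Q$.

Under the *free law* $\mathbb P$, the $i_k,j_k$ are independent and geometric, with $\mathbb P(j_k=j)=pq^j$. They generate a filtration $(\mathcal F_k)$. The law $\mathbb Q$ is $\mathbb P$ conditioned on (3) and on $S_d^\pm=a$. We write $\bar S_k=pS_k-qk$. Under $\mathbb P$, the increments of $\bar S^\pm$ are centered, with variance $q$ and fourth moment $O(q)$.

For $t=(k,u)$ and $x=t/(n+1)$ we have
$$\mathcal W_n(x)=\Big(f_n(x)-\frac{\bar S^-_k}{\sqrt\nu},\ \frac{\bar S^+_k}{\sqrt\nu}-f_n(x)\Big),\qquad \Big|x-\frac kd\Big|\le\frac{|f_n(x)|}{\sqrt\nu}.\tag{4}$$
Some step of $f_n$ has size $\max(p,q)/\sqrt\nu$. So the hypothesis of Theorem 1.1 forces $\nu\to\infty$, or equivalently $\min(a,d)\to\infty$.

A *trajectory* is a sequence $(U_k)$ of integers, started in any column, satisfying
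$$U_k-U_{k-1}=\min(i_k,b)+j_k\mathbf 1_{\{i_k\ge b\}},\qquad b=(a_k-U_{k-1})^+ .\tag{5}$$
We attach to it the process $Z_t=U_k-u$, for $t=(k,u)$. The trajectory started from $u$ in column $k$ gives $Z^{(s)}$, where $s=(k,u)$. The update (5) is monotone, so trajectories may merge but never cross.

By lack of memory, **under $\mathbb P$ the increment (5) is geometric and independent of $\mathcal F_{k-1}$.** This is a conditional version of [BM, Proposition 3.3].

Below, $c$ and $C$ denote positive constants that may change from line to line. They never depend on $p$ or $q$.

## 3. The two conditioned paths

*In which we find the limit of the primal walk and compare $\mathbb Q$ with $\mathbb P$ at every scale.*

### 3.1 Convergence

A *free bridge* is a uniform nondecreasing integer sequence with given end values. Suppose it has $h$ steps and total increment $A$. After subtracting its chord and dividing by $\sqrt{A(A+h)/h}$, it converges to a Brownian bridge as $\min(h,A)\to\infty$. This is the invariance principle for sampling without replacement [Bil, Theorem 24.1].

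We also use a standard monotone coupling, as in [CH].

**Lemma 3.1.** *Consider finitely many uniform nondecreasing integer sequences on a common interval, each specified by its end values and a lower barrier, possibly $-\infty$. They can be coupled so that larger data give a pointwise larger sequence, and translated data give the translated sequence. The same holds with upper barriers.*

*Proof.* Start all sequences from their maximal configurations. Repeatedly pick a common random index and a common uniform $\xi\in[0,1)$. If the allowed values at that index form the interval $[v,v']$, replace the value by $\lfloor(1-\xi)v+\xi(v'+1)\rfloor$. This preserves order and translations, and each chain converges to its uniform law. Take a subsequential limit of the joint law. ∎

**Proposition 3.2.** *If $f_n\to f$ uniformly, then under $\mathbb Q$ the paths $\bar S^\pm_{\lfloor d\cdot\rfloor}/\sqrt\nu$ converge to $B^\pm$, and $\mathcal W_n\to\mathcal W$ in distribution.*

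*Proof.* Let $e=\lceil\varepsilon\sqrt\nu/p\rceil$, and let $S^\varepsilon$ be the upper path with its barrier lowered by $e$. Then $S^\varepsilon+e$ has the original barrier and raised end values. Lemma 3.1 gives a coupling with
$$S^\varepsilon\le S^+\le S^\varepsilon+e .$$
The event that a Brownian bridge stays above $f-\varepsilon$ has positive probability, and it is a continuity set for all but countably many $\varepsilon$. For these $\varepsilon$, the rescaled $S^\varepsilon$ converges to the bridge conditioned on that event.

By the coupling, these conditioned laws are Cauchy in the Prokhorov metric as $\varepsilon\downarrow0$, and the rescaled $S^+$ converges to their limit. The exceptional $\varepsilon$ follow by monotone limits. The lower path is treated in the same way, and (4) concludes. ∎

### 3.2 Absolute continuity

The constraints (3) read $\bar S^+\ge b^+$ and $\bar S^-\le b^-$, where $b^+_k=pa_{k+1}-qk$ and $b^-_k=pa_k-qk$.

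A *window* is a quadruple $k_0<k_1<k_2<k_3$ in $[0,d]$. Its *core* is $[k_1,k_2]$ and its *length* is $L=q(k_3-k_0)$. It is *$\eta$-balanced* if its three gaps are at least $\eta(k_3-k_0)$.

Let $k^+$ maximize $b^+$ on the core, and let $k^-$ minimize $b^-$ there. Let $\mathcal R^\pm$ be the diameter of the set of values of $\bar S^\pm$ at $k_0,k_1,k_2,k_3,k^\pm$. The *range* of the window is $\mathcal R=\max(\mathcal R^+,\mathcal R^-)$.

**Lemma 3.3.** *For each $\eta>0$ there are $c,C>0$ with the following property. For every word, every $\eta$-balanced window, every $R\in[\sqrt L,cL]$, and every event $E$ determined by $(i_k,j_k)_{k_1<k\le k_2}$,*
$$\mathbb Q(E,\ \mathcal R\le R)\le e^{CR^2/L}\,\mathbb P(E).$$

*Proof.* By independence and the symmetry $S_k\mapsto a-S_{d-k}$, it suffices to treat $S=S^+$ and an event $E$ prescribing all its increments in the core. Condition on $S_{k_0}$ and $S_{k_3}$, and subtract $\bar S_{k_0}$ from all heights. We may assume that $|\bar S_{k_3}|\le R$ and that $b^+\le R$ on the core, since otherwise $\mathcal R^+>R$.

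Let $\alpha(y)$ be the $\mathbb P$-probability that $\bar S$ goes from its given value at $k_0$ to $y$ at $k_1$ while respecting the barrier. Define $\beta(y')$ similarly from $k_2$ to $k_3$, and let $\Pi$ be the corresponding probability for the whole window. Heights range over translates of $p\mathbb Z$.

If $c$ is small and $h$ is one of the three gaps, Stirling's formula gives, for lattice points $|y|\le4R$,
$$e^{-CR^2/L}\frac p{\sqrt L}\le\mathbb P(\bar S_h=y)\le C\frac p{\sqrt L}.$$
The ratio $\alpha(y)/\mathbb P(\bar S_{k_1-k_0}=y)$ is the probability that a free bridge clears the barrier. By Lemma 3.1 it is nondecreasing in $y$, and the same applies to $\beta$. Thus
$$\alpha(z)\beta(z')\ge e^{-CR^2/L}\alpha(y)\beta(y')\qquad\text{for }|y|,|y'|\le R\text{ and }z,z'\in[2R,3R].$$

A free bridge across the core from $z$ to $z'$ stays above $R$ with probability bounded below. Indeed, by Lemma 3.1 we may take the lowest $z,z'$. The invariance principle then applies, because $R\ge\sqrt L$ and $L\ge c^{-2}$ is large. Summing over $z,z'$ yields
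$$\Pi\ge e^{-CR^2/L}(R/p)\,\alpha(y)\beta(y').$$

On $E$, the value $y'$ at $k_2$ is determined by the value $y$ at $k_1$. The conditional probability of $E\cap\{\bar S_{k_1}=y\}$ is at most $\alpha(y)\mathbb P(E)\beta(y')/\Pi$. Summing over the at most $3R/p$ relevant values of $y$ ends the proof. ∎

Taking $k_0=0$, $k_3=d$ and $R$ a large multiple of $\sqrt\nu$ gives the following.

**Corollary 3.4.** *Suppose that $\nu\to\infty$ and that $\max_k|\bar S_k^\pm|/\sqrt\nu$ is tight under $\mathbb Q$. For all $\varepsilon,\eta>0$ there is $C$ such that, for large $n$, every event $E$ determined by the steps $\varepsilon d\le k\le(1-\varepsilon)d$ satisfies $\mathbb Q(E)\le C\,\mathbb P(E)+\eta$.*

Near the endpoints we use the *$\varepsilon$-windows*. These are $(l/2,l,2l,4l)$ for $l=2^b\lceil1/q\rceil\le\varepsilon d$ with $b\ge1$, together with their images under $k\mapsto d-k$. They are $1/7$-balanced. We call a quantity *negligible* if, for every $\delta>0$, the $\mathbb Q$-probability that it exceeds $\delta\sqrt\nu$ tends to $0$ as $n\to\infty$ and then $\varepsilon\to0$.

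**Lemma 3.5.** *If $f_n\to f$ uniformly, the sum of the ranges of the $\varepsilon$-windows is negligible.*

*Proof.* We treat $S=S^+$ near $0$. Let $k<k'\le d/2$. Given $S_k$, the path on $[k,d]$ dominates a free bridge. For that bridge, the increment of $\bar S$ from $k$ to $k'$ has mean $-\frac{k'-k}{d-k}\bar S_k$. Its variance is at most $4q(k'-k)$, by the beta-binomial variance formula. Hence
$$\mathbb E_{\mathbb Q}\big[(\bar S_k-\bar S_{k'})^+;\ |\bar S_k|\le K\sqrt\nu\big]\le C_K\sqrt{qk'} .$$

List $0$ and all indices used in the quantities $\mathcal R^+$ in increasing order. There are at most two per dyadic interval. So, on the event $\max|\bar S|\le K\sqrt\nu$, the decrements of $\bar S$ along the list have expected sum at most $C_K\sqrt{\varepsilon\nu}$.

The total variation along the list is twice this sum plus the final value. It is therefore negligible by Proposition 3.2. The sum of the $\mathcal R^+$ is at most three times this variation.

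For $S^-$, exchange increments and decrements. The other endpoint follows by a half-turn. ∎

*Proof of Proposition 1.2.* There is an ascent, and some $j_k$ is at least $a/d=q/p$. So $\mathcal W_n$ has a step of size at least $\max(p,q)/\sqrt\nu$, and tightness forces $\nu\to\infty$.

Write $\mathcal W_n=(\mathcal X_n,\mathcal Y_n)$. By Lemma 3.1 and (4), there are rescaled free bridges $\beta_n^\pm$ with
$$\beta_n^+(k/d)-\mathcal Y_n(x)\le f_n(x)\le\beta_n^-(k/d)+\mathcal X_n(x).$$
Hence the deterministic functions $f_n$ are bounded. By (4), they are then equicontinuous at $0$ and $1$, and $\max|\bar S^\pm|/\sqrt\nu$ is tight.

By Corollary 3.4 and Donsker's theorem, $\bar S^+/\sqrt\nu$ is asymptotically equicontinuous on compact subsets of $(0,1)$. By (4), so is $f_n$. The Arzelà–Ascoli theorem concludes. ∎

## 4. Scaling limits of the coalescent-walk process

*In which we solve equation (1) and show that it governs the discrete trajectories.*

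### 4.1 The continuous equation

When $f$ vanishes or is an independent Brownian motion, $U-f$ solves the perturbed Tanaka equation, which is pathwise unique [Pro, ÇHK]. For general $f$, the process $U-f$ need not be a semimartingale. We keep Le Gall's idea of interpolating between two solutions [LG], and replace Tanaka's formula by a heat potential carried by the graph of $f$.

**Theorem 4.1.** *Let $f$ be continuous and let $(B^+,B^-)$ be a standard planar Brownian motion. Then pathwise uniqueness holds for (1).*

*Proof.* We work on $[0,T]$. Let $U,U'$ be two solutions. Each is a Brownian motion by Lévy's characterization. Put $D=U-U'$ and $U^\lambda=U'+\lambda D$. Let $\chi_t$ indicate that exactly one of $U_t,U'_t$ exceeds $f(t)$. Then
$$d\langle D\rangle_t=2\chi_t\,dt,\qquad d\langle U^\lambda\rangle_t=\big(1-2\lambda(1-\lambda)\chi_t\big)\,dt .$$

Let $\gamma_s$ be the centered Gaussian density of variance $s$, and set
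$$h(t,z)=\int_t^T\gamma_{s-t+\varepsilon}(z-f(s))\,ds .$$
Then $0\le h\le\sqrt T$ and $\partial_th+\frac12\partial_z^2h=-\gamma_\varepsilon(z-f(t))$. Apply Itô's formula to $h(t,U_t^\lambda)$ and integrate over $\lambda\in[0,1]$. This gives
$$\mathbb E\int_0^T(G_t-\chi_tK_t)\,dt\le\sqrt T,\tag{6}$$
where
$$G_t=\int_0^1\gamma_\varepsilon(U^\lambda_t-f(t))\,d\lambda,\qquad K_t=-\int_0^1\lambda(1-\lambda)\,\partial_z^2h(t,U_t^\lambda)\,d\lambda .$$

For all $z$ and all $D\neq0$,
$$-\int_0^1\lambda(1-\lambda)\gamma_s''(z+\lambda D)\,d\lambda\le\min\Big(\frac2{|D|^3},\ \frac{s^{-3/2}}{6\sqrt{2\pi}}\Big).$$
The first bound follows from $-\int_0^1\lambda(1-\lambda)g''=2\int_0^1g-g(0)-g(1)$, applied to $g(\lambda)=\gamma_s(z+\lambda D)$. The second follows from $-\gamma_s''\le(2\pi)^{-1/2}s^{-3/2}$. Integrating in $s$ gives $K_t\le\varepsilon^{-1/2}$. Since $12\sqrt{2\pi}>27$, it also gives
$$K_t\le\frac{6(12\sqrt{2\pi})^{-2/3}}{|D_t|}<\frac2{3|D_t|}.$$

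Let $E_t$ be the event that $U_t$ and $U'_t$ are both at distance at least $2\sqrt\varepsilon$ from $f(t)$. Then $\mathbb P(E_t^c)\le4\sqrt{\varepsilon/t}$. On $E_t\cap\{\chi_t=1\}$ we have $G_t\ge0.95/|D_t|$. So (6) yields
$$\frac14\,\mathbb E\int_0^T\frac{\chi_t\mathbf 1_{E_t}}{|D_t|}\,dt\le9\sqrt T .$$
Letting $\varepsilon\downarrow0$, we find that $\int_0^T|D_t|^{-1}d\langle D\rangle_t<\infty$ almost surely. By the occupation formula and the continuity of local times, the martingale $D$ has no local time at $0$. Hence $\mathbb E|D_t|=0$. ∎

### 4.2 Discrete local times

Here we work under $\mathbb P$ in columns $0,\dots,l$, with an **arbitrary** nondecreasing sequence $(a_k)$ and with $L=ql\ge1$.

A trajectory *touches level $z$* at step $k$ if $U_{k-1}\le a_k+z\le U_k$. Let $N^z_k$ count these touches up to step $k$. It differs by at most $2$ from the number of visits of $Z$ to $z$ up to the end of column $k$. Indeed, a visit followed by a descent is a touch. The remaining touches are upcrossings, and they alternate with the visits followed by an ascent.

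**Lemma 4.2.** *For every trajectory and every $z\in\mathbb Z$,*
$$q\,\mathbb EN_l^z\le C\sqrt L,\qquad q\,\Big\|\max_{k\le l}|N_k^z-N_k^0|\Big\|_2\le CL^{3/8}(1+p|z|)^{1/4}.$$

*Proof.* Given $\mathcal F_k$, a touch of level $z$ at step $k+h$ has probability $p^{-1}\mathbb P(U_{k+h}=a_{k+h}+z\mid\mathcal F_k)$. The characteristic function of one increment has squared modulus $(1+4qp^{-2}\sin^2(\xi/2))^{-1}$.

By Fourier inversion, the touch probability is at most $C(qh)^{-1/2}$, and for $h\ge3$ it varies by at most $Cp|z|/(qh)$ between levels $0$ and $z$. Thus for all $h\ge1$ it varies by at most $C(1+p|z|)^{1/2}(qh)^{-3/4}$.

Summing over $h$ proves the first claim. For $A_k=q(N_k^z-N_k^0)$, it also gives
$$\big|\mathbb E[A_l-A_k\mid\mathcal F_k]\big|\le\theta:=C\min\big(\sqrt L,\ (1+p|z|)^{1/2}L^{1/4}\big).$$
Expanding the square,
$$\mathbb EA_l^2\le(1+2\theta)\,\mathbb E\sum_k|A_k-A_{k-1}|\le C\theta\sqrt L .$$
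Since $|A_k|\le|\mathbb E[A_l\mid\mathcal F_k]|+\theta$, Doob's inequality concludes. ∎

For an integer $w\ge1$, averaging over levels gives
$$\mathcal E_w:=q\max_{k\le l}\Big|N^0_k-\frac1w\sum_{0\le z<w}N_k^z\Big|,\qquad\|\mathcal E_w\|_2\le CL^{3/8}(1+pw)^{1/4}.\tag{7}$$

### 4.3 The unconditioned and conditioned limits

**Proposition 4.3.** *Assume that $f_n\to f$ uniformly. Fix $0<x<y<1$ and let $s=\lceil nx\rceil$. Under $\mathbb Q$, jointly with Proposition 3.2,*
$$\Big(\frac p{\sqrt\nu}Z^{(s)}_{\lceil nt\rceil}\Big)_{t\in[x,y]}\to U^{(x)}-f,\qquad\frac q{\sqrt\nu}\#\{s<t\le ny:Z_t^{(s)}=0\}\to\Lambda^{(x)}(y).$$

*Proof.* We first work under $\mathbb P$. The paths $S^\pm$ and the trajectory from $s$ are random walks in one filtration. After rescaling they are tight. In the joint filtration of any limit, $(B^+,B^-)$ is a planar Brownian motion and $U$ is a Brownian motion started from $f(x)$.

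By (5), $U-B^+$ is locally constant on $\{U>f\}$, and $U-B^-$ is locally constant on $\{U<f\}$. The set $\{U=f\}$ has Lebesgue measure zero. So the difference between the two sides of (1) is a continuous martingale with zero bracket, and $U$ solves (1). By Theorem 4.1 and the Yamada–Watanabe theorem, $U$ is a fixed measurable function of the increments of $B^\pm$.

Take $w=\lceil\varepsilon\sqrt\nu/p\rceil$ and $L=\nu$ in (7). Up to an $L^2$ error $C\varepsilon^{1/4}+o(1)$, the rescaled number of zeros equals
$$(\varepsilon n)^{-1}\#\{s<t\le ny:0\le Z^{(s)}_t<w\}.$$
This converges to the integral in the definition of $\Lambda^{(x)}(y)$. Hence these integrals are Cauchy in $L^2$ as $\varepsilon\downarrow0$, and both convergences hold jointly under $\mathbb P$.

All the variables involved depend only on steps covered by Corollary 3.4. They are therefore tight under $\mathbb Q$, and each of their limit laws is absolutely continuous with respect to the limit under $\mathbb P$. Such a law is carried by the graph of the same measurable function, so Proposition 3.2 identifies it. ∎

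## 5. Tightness of the dual trees

*In which we show that a long branch of the dual tree has much mass on each of its sides.*

In Sections 5.1 and 5.2 we keep the setting of Section 4.2, and count ancestors only within columns $0,\dots,l$. All constants are uniform in $(a_k)$.

The two *sides* of a time $s$ are $\{t>s:Z^{(s)}_t\ge0\}$ and $\{t>s:Z^{(s)}_t<0\}$. For $1\le k\le l$, we call $(k,a_k)$ a *bottom time*.

### 5.1 The mass along a branch

**Lemma 5.1.** *There are constants $c,K,\Delta_0$ with the following property. Let $\Delta_0\le\Delta\le\sqrt L$ and*
$$r(\Delta)=\lceil Kq^{-1}L^{3/8}\Delta^{1/4}\rceil .$$
*Fix a time $s$ and one of its sides. With probability at least $1/2$, one of the following holds:*

- *$s$ has fewer than $r(\Delta)$ ancestors;*
- *its $r(\Delta)$-th ancestor has at least $c\Delta^2/(pq)$ descendants on that side, of which at least $c\Delta^2/q$ are bottom times.*

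*Proof.* Start a second trajectory in the column of $s$ at distance $\lceil\Delta/p\rceil$, below for the first side and above for the second. Call the two trajectories $U^-\le U^+$, with associated processes $Z^\pm$. Put $D_k=p(U_k^+-U_k^-)$. Let $T$ be the column where they merge, or $l$ if they do not.

A time $t$ is *split* if $Z_t^-<0\le Z_t^+$. Step $k$ is *splitting* if the bottom time $(k,a_k)$ is split.

**Step 1: the gap.** The process $D$ is a nonnegative martingale. Let $b^\pm=(a_k-U^\pm_{k-1})^+$. Step $k$ is splitting exactly when $b^+\le i_k<b^-$.

If $i_k<b^+$, the two increments agree. Given $i_k\ge b^+$, the two increments minus $b^+$ are geometric, with variance $q/p^2$ and correlation $q^{b^--b^+}$. Therefore
$$\mathbb E[(D_k-D_{k-1})^2\mid\mathcal F_{k-1}]=2q\,\mathbb P(k\text{ is splitting}\mid\mathcal F_{k-1}).\tag{8}$$
When $D$ jumps above a given level, its overshoot on the lattice $p\mathbb Z$ is $p$ times a geometric variable, so it has bounded second moment.

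Let $N^z$ refer to $U^+$, and suppose that $pw\le D_{k-1}$. Because the two increments have the same law,
$$\mathbb E\Big[\sum_{0\le z<w}(N^z_k-N^z_{k-1})\,\Big|\,\mathcal F_{k-1}\Big]=\frac{\mathbb P(a_k\le U_k^+<a_k+w\mid\mathcal F_{k-1})}p\le\frac{\mathbb P(k\text{ is splitting}\mid\mathcal F_{k-1})}p.\tag{9}$$

**Step 2: few zeros occur before $T$.** We claim that, for both trajectories, $qN^0_T/(L^{3/8}\Delta^{1/4})$ is tight, uniformly in all parameters with $1\le\Delta\le\sqrt L$. By the maximal inequality we may restrict to $\{\max D\le K_1\Delta\}$, allowing constants to depend on $K_1$.

Cut the evolution into rounds. Round $h$ starts with gap $\delta_h>0$ and ends when $D$ leaves $(\delta_h/2,2\delta_h)$, at the value $\delta_{h+1}$. If this has not happened by column $l$, the round ends there and we set $\delta_{h+1}=0$. Optional stopping and strict concavity show that the conditional mean of $\delta_{h+1}^{1/8}$ is at most $(1-c)\delta_h^{1/8}$. Hence
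$$\mathbb E\sum_h\delta_h^{1/8}\le C\Delta^{1/8}.\tag{10}$$

In rounds with $\delta_h\le1/2$, the distance between the trajectories is less than $1/p$. Each touch of level $0$ by $U^+$ then causes merging with conditional probability at least $q^{1/p}\ge q/\mathrm e$. These rounds contribute at most $\mathrm e$ to $q\,\mathbb EN^0_T$.

In any other round, let $w_h$ be the largest power of two not exceeding $\max(1,\delta_h/(2p))$. Then $\delta_h/4<pw_h\le D_{k-1}$ for all steps $k$ of the round. The round contributes at most $\Gamma_h+2\mathcal E_{w_h}$ to $qN^0_T$, where $\Gamma_h$ is $q/w_h$ times its number of touches of levels in $[0,w_h)$.

By (8), (9) and the overshoot bound, the conditional mean of $\Gamma_h$ is at most $C\delta_h^2/(pw_h)\le C\delta_h$. By (10), the sum of the $\Gamma_h$ over rounds with $\delta_h\le K_1\Delta$ has mean at most $C\Delta\le CL^{3/8}\Delta^{1/4}$. Moreover,
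$$\sum_h\mathcal E_{w_h}\le\Big(\sum_w(pw)^{-1/8}\mathcal E_w\Big)\sum_h\delta_h^{1/8},$$
where $w$ runs over the powers of two with $1/8<pw\le K_1\Delta$. By (7), the first factor has mean at most $CL^{3/8}\Delta^{1/8}$. With (10), this proves the claim for $U^+$.

For $U^-$, take $w=\lceil K_1\Delta/p\rceil$. Then $0\le Z_t^-<w$ implies $0\le Z^+_t<2w$. Hence
$$qN_T^0(U^-)\le2qN_T^0(U^+)+\mathcal E_w(U^-)+2\mathcal E_{2w}(U^+)+6,$$
and (7) proves the claim for $U^-$.

**Step 3: many times are split.** Let $J=\lceil\varepsilon\Delta^2/q\rceil$, and stop $D$ at the $J$-th splitting step. By (8) and Chebyshev's inequality, the trajectories merge before this step with probability at most $2\varepsilon+2\Delta^{-2}$.

The values $j_k$ at successive splitting steps, completed by independent copies if necessary, are i.i.d. geometric. So the first $J$ values of $1+j_k$ have sum at least $J/(2p)$, except with probability at most $4/J$.

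Now consider $\psi_t=(Z^+_t+1)^+-(Z_t^-+1)^+$. The rule in (F1) gives
$$\psi_{t+1}-\psi_t=-\mathbf 1_{\{t\text{ is split}\}}+\begin{cases}1+j_k&\text{if this step is a splitting descent }k,\\0&\text{otherwise.}\end{cases}$$
Initially $\psi\ge0$, and $\psi=0$ after merging. So if the trajectories merge, the number of split times is at least the sum of the $1+j_k$ over splitting steps.

Choose $\varepsilon$ small, and then $\Delta_0$ and $K$ large. With probability at least $1/2$, neither exceptional event of Step 3 occurs, and $s$ has fewer than $r(\Delta)$ ancestors up to column $T$.

On this event, if the $r(\Delta)$-th ancestor exists, it comes after the merging. The trajectory from a split time lies between $U^-$ and $U^+$, so every split time descends from that ancestor. All split times other than $s$ lie on the chosen side. ∎

### 5.2 All branches at once

A *chain* is a set of times that is totally ordered by ancestry. Let $M[k,k']$ be the largest size of a chain within columns $k,\dots,k'$. It depends only on the steps in $(k,k']$, is subadditive under splitting the interval, and is at most the number of columns.

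As in Aldous's treatment of random trees [Ald], we approximate the forest by the branches of randomly sampled vertices. We do so at all scales simultaneously.

**Proposition 5.2.**

**(a)** *For $\sqrt L\le R\le L$ and $K>0$, we have $\mathbb P(qM[0,l]>KR)\le e^{(C-cK)R^2/L}$.*

**(b)** *For all $\eta,\eta'>0$ there is $\delta>0$ such that, for large $L$, the following holds with probability at least $1-\eta'$. Whenever a time $s$ has an $r$-th ancestor with $r\ge\eta\sqrt L/q$, that ancestor has at least $\delta L/(pq)$ descendants on each side of $s$.*

*Proof.* Let $G_0$ be the set of times $(k-1,a_k)$ with $(i_k,j_k)\neq(0,0)$. For $b\ge1$, form $G_b$ by marking each bottom time with probability $q4^{-b}$, independently of everything else. Then $\mathbb E|G_b|\le2L4^{-b}$.

Let $g_b(s)$ be the least $r\ge0$ such that the $r$-th ancestor of $s$ does not exist, belongs to $G_b$, or has a descendant in $G_b$. Then
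$$g_b(s)\le g_{b-1}(s)+\max_{v\in G_{b-1}}g_b(v).$$

Between a time and its parent, the trajectory touches level $0$ at some step $k$, where it joins the trajectory from $(k-1,a_k)$. If $(i_k,j_k)=(0,0)$, the time and its parent are in columns $k-1$ and $k$. So $\max g_0$ is at most one plus the longest run of such null steps. This gives $q\,\mathbb E\max g_0\le C\log(2+L)$.

Let $b\ge1$ and $\Delta_b=2^b\Delta_0\le\sqrt L$. Apply Lemma 5.1 successively to segments of $r(\Delta_b)$ generations above a given time $v$. The sets of bottom times obtained are disjoint. Conditionally on the past, each trial either exhausts the ancestors or finds a marked descendant with probability at least $c$. Hence
$$\mathbb P\big(g_b(v)>h\,r(\Delta_b)\big)\le e^{-ch}.$$
For $v\in G_0$, we start the trials at its parent, after its membership in $G_0$ has been revealed. A union bound over $G_{b-1}$, followed by summation over the scales, gives
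$$q\,\mathbb E\max_sg_b(s)\le C\sum_{b'\le b}L^{3/8}\Delta_{b'}^{1/4}\log(2+L4^{-b'})\le C\sqrt L\,\Big(\frac{\Delta_b}{\sqrt L}\Big)^{1/5}.\tag{11}$$

(a) Take the largest admissible $b$, so that $\mathbb E|G_b|\le C$. The variable $M[0,l]$ is at most $1+\max g_b$ plus the total number of ancestors of the elements of $G_b$. By (11) and Lemma 4.2, $q\,\mathbb EM[0,l]\le C\sqrt L$. For bounded $L$ this bound is trivial.

Thus $\mathbb P(M[0,l]\ge r_0)\le1/2$ for some integer $r_0\le C\sqrt L/q$. Restart in the next column each time the current longest chain reaches size $r_0$. Subadditivity and the Markov property give $\mathbb P(M[0,l]\ge hr_0)\le2^{-h}$. Consequently $\mathbb E\exp(cqM[0,l]/\sqrt L)\le2$.

Finally, cut the columns into $O(R^2/L)$ groups, each of at most $\lceil lL/R^2\rceil$ columns. Their longest chains are independent, and the exponential Markov inequality proves (a).

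(b) Put $r'=\lfloor\eta\sqrt L/(3q)\rfloor$. By (11), we can choose $\Delta_b$ comparable to a small multiple of $\sqrt L$ so that $\max g_b\le r'$ with probability at least $1-\eta'/2$.

Cut the ancestral line of each $v\in G_b$ into consecutive segments of $r'$ generations. By Lemma 4.2, the expected total number of segments is at most $C(\eta,\eta')$.

Within a segment, run $\lfloor r'/r(\Delta)\rfloor$ trials of Lemma 5.1 for each side, with $\Delta=\theta\sqrt L$. Given its starting point, the probability that the segment is complete but fails to gather $c\theta^2L/(pq)$ descendants on each side is at most $2^{1-\lfloor r'/r(\Delta)\rfloor}$. For small $\theta$, no segment fails in this way, with probability at least $1-\eta'/2$.

Suppose that both events hold and that $s$ has at least $3r'$ ancestors. Its line joins that of some $v\in G_b$ within $r'$ generations. It therefore contains a complete segment before generation $3r'$. Along this segment, $s$ and $v$ have the same trajectory and hence the same sides. ∎

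### 5.3 Returning to the conditioned law

From now on, $f_n\to f$ uniformly.

**Lemma 5.3.** *The quantities $qM[0,\varepsilon d]$ and $qM[(1-\varepsilon)d,d]$ are negligible.*

*Proof.* Consider an $\varepsilon$-window with length $L$, range $\mathcal R$ and core $I$. By Lemma 3.3 and Proposition 5.2(a), there is a constant $K$ such that
$$\mathbb Q\big(qM(I)>KR,\ \mathcal R\le R\big)\le e^{-R^2/L}\qquad\text{for }\sqrt L\le R\le cL.$$
For $R>cL$ the event is empty if $K$ is large, because $qM(I)\le L$.

Sum this bound over $R=2^h(L\nu)^{1/4}$ with $h\ge0$. Outside an event of probability at most $Ce^{-\sqrt{\nu/L}}$, we get
$$qM(I)\le2K\big((L\nu)^{1/4}+\mathcal R\big).$$

The lengths $L$ form geometric progressions bounded by $4\varepsilon\nu$. So the exceptional probabilities have a vanishing sum as $\varepsilon\to0$, and $\sum(L\nu)^{1/4}\le C\varepsilon^{1/4}\sqrt\nu$. The sum of the ranges is negligible by Lemma 3.5. The columns near the endpoints that lie in no core number $O(1/q)$, and contribute $O(1)$. ∎

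**Proposition 5.4.** *The sequence $(\mathcal W_n^*)$ is tight in $\mathcal C([0,1],\mathbb R^2)$.*

*Proof.* By (F3) it suffices to treat $X^*$. Fix $\eta>0$ and let $r=\lceil\eta\sqrt\nu/q\rceil$. Choose $\varepsilon$ by Lemma 5.3, and then $\delta$ by Corollary 3.4 and Proposition 5.2(b). With probability as close to one as we wish, the following two statements hold for large $n$:

- Chains have size at most $r$ in the first $\varepsilon d$ columns, and also in the last $\varepsilon d$ columns.
- In the remaining middle columns, the $r$-th ancestor of any time has at least $\delta n$ descendants on each side of that time.

Suppose $s$ has at least $3r$ ancestors. Its line reaches a first middle time $v$ within $r$ generations, and the $r$-th ancestor $t$ of $v$ is still in the middle.

After time $v$, the processes $Z^{(s)}$ and $Z^{(v)}$ agree. By (F1), $t$ has at least $\delta n$ descendants of $\sigma$-value below $\sigma(s)$, and as many above. By (F2), every $s'$ with $|\sigma(s')-\sigma(s)|\le\delta n$ is then a descendant of $t$. Therefore
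$$X^*_{\sigma(s')}\ge X^*_{\sigma(s)}-3r .$$
This inequality is trivial if $s$ has fewer than $3r$ ancestors. Exchanging $s$ and $s'$ bounds the oscillation of $X^*$ over $\delta n$ steps by $3r$. The same argument shows that $X^*_1,X^*_n<3r$, and tightness follows. ∎

## 6. Joint convergence of the permutation and the four trees

*In which we assemble the proofs of the main results.*

*Proof of Theorem 1.1.* By Proposition 3.2 and Skorokhod's theorem, assume that $\mathcal W_n\to\mathcal W$ almost surely. The limits in Proposition 4.3 are measurable functions of $\mathcal W$, so those convergences hold in probability. As pointwise limits in probability of measurable processes, they admit versions that are jointly measurable in the starting point.

By (F1),
$$\sigma_n(s)=1+\#\{s'<s:Z_s^{(s')}<0\}+\#\{s<t\le n:Z^{(s)}_t\ge0\}.$$
For fixed $x<y$, absolute continuity gives $U^{(x)}_y\neq f(y)$ almost surely. By dominated convergence, $\sigma_n(\lceil nx\rceil)/n\to\varphi(x)$ in $L^1$ for each $x\in(0,1)$. Hence $\mu_{\sigma_n}\to\mu^f$ in probability. In particular, $\varphi$ preserves Lebesgue measure.

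By (F2), Proposition 4.3 and Lemma 5.3,
$$\frac q{\sqrt\nu}X^*_{\sigma_n(\lceil nx\rceil)}\longrightarrow\Lambda^{(x)}(1-)\quad\text{in probability.}$$
By Proposition 5.4, every subsequence has a further subsequence along which the first coordinate of $\mathcal W_n^*$ converges, jointly with $\mathcal W$, to a continuous function $\mathcal X^*$. The last display shows that $\mathcal X^*$ satisfies (2). Since $\varphi$ preserves Lebesgue measure,
$$\int_0^y\mathcal X^*(z)\,dz=\int_0^1\mathbf 1_{\{\varphi(x)\le y\}}\Lambda^{(x)}(1-)\,dx .$$
Thus $\mathcal X^*$ is a function of $\mathcal W$ that does not depend on the subsequence.

The half-turn of $\sigma_n$ is uniform given the reversed word, whose profile is $-f_n(1-\cdot)$. By (F3), the same argument identifies the second coordinate. ∎

We recall the definition of $\mu_{\rho,1/2}$ from [Bor23]. Let $(\mathcal X,\mathcal Y)$ be the quadrant excursion of correlation $\rho$. For each $x$, solve
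$$d\mathcal Z=\mathbf 1_{\{\mathcal Z>0\}}d\mathcal Y-\mathbf 1_{\{\mathcal Z\le0\}}d\mathcal X,\qquad\mathcal Z_x=0.\tag{12}$$
Then form $\varphi$ and the permuton as in Section 1.2, with $\mathcal Z$ in place of $U-f$.

The excursion is the limit of bridges conditioned to stay in the quadrant, as their endpoints tend to the origin. Its increments on compact subintervals of $(0,1)$ are absolutely continuous with respect to those of the correlated Brownian motion; see [MS, Section 3] and [Bor23].

*Proof of Corollary 1.3.* For $f=0$, the processes $B^+$ and $-B^-$ are independent Brownian excursions [DIM], and (1) is (12). For a periodic word, $\operatorname{asc}(t)-qt$ is bounded while $\nu\to\infty$. ∎

*Proof of Corollary 1.4.* The triple $(S^-,(a_k),S^+)$ is now uniform subject to (3). The sequence $(a_k)$ takes values in $m\mathbb Z$ and is constant on consecutive blocks of $m$ indices.

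Relax both inequalities in (3) by $e\in m\mathbb Z$, where $e\sim\varepsilon\sqrt\nu/p$. Shifting the relaxed triple by $(-2e,-e,0)$ or by $(0,e,2e)$ restores (3), with lowered or raised end values respectively.

Run the dynamics of Lemma 3.1 on all three paths, resampling each block of $(a_k)$ among its allowed multiples of $m$. It is monotone, and it is irreducible since the variables can be raised one at a time to the maximal configuration. This places the original triple between the two shifts, hence within $2e$ of the relaxed triple.

For fixed $\varepsilon$, the rescaled relaxed triple converges to independent Brownian bridges $(B^-,f,B^+)$ of variances $1,m,1$, conditioned on $f-B^->-\varepsilon$ and $B^+-f>-\varepsilon$. Before conditioning, the pair $(f-B^-,B^+-f)$ has variances $m+1$ and correlation $\rho$. It is independent of the bridge $B^-+f/m+B^+$.

Letting $\varepsilon\downarrow0$, we see that the original triple converges, and that $\mathcal W$ is $\sqrt{m+1}$ times the quadrant excursion. In particular $f_n\to f$ in distribution. After using Skorokhod's theorem, Theorem 1.1 applies conditionally on the word.

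It remains to identify the limit. On compact subintervals of $(0,1)$, the increments of $(B^-,f,B^+)$ are absolutely continuous with respect to those of three independent Brownian motions. For the latter, let $\mathcal Z$ be the strong solution of (12). Conditionally on $f$, the process $\mathcal Z+f$ solves (1), so it equals $U^{(x)}$ by Theorem 4.1. This identity transfers to the conditioned triple. Hence the permuton is $\mu_{\rho,1/2}$, and $\mathcal W^*$ is a function of $\mathcal W$ alone. ∎

For a uniform Baxter permutation, $\min(a,d)\to\infty$ in probability. Indeed, only polynomially many of the triples (3) have $\min(a,d)$ bounded, out of exponentially many. This justifies the first comment after Corollary 1.4.

## 7. Open problems

- Does the law of $\mu^f$ determine $f$?
- If $(f_n)$ is not relatively compact, Proposition 1.2 excludes a continuous limit for $\mathcal W_n$. The permutons still have limit points, and we do not describe them.
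- What happens when the descent sets of $\sigma$ and $\sigma^{-1}$ are both prescribed? This would include the doubly alternating Baxter permutations of Dokos and Pak [DP].
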